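\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Vir}{\mathrm{Vir}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Span}{span}

\title{\large\bf An elementary classification of irreducible Harish-Chandra
modules over generalized Virasoro algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo, Lu and Zhao classified the irreducible weight modules with finite
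dimensional weight spaces over the generalized Virasoro algebra $\Vir[G]$,
where $G$ is any nonzero subgroup of $\C$. Their proof builds on the earlier
classifications for $\Z$, for subgroups of $\Q$ and for $\Z^n$. We give a short
direct proof that assumes none of these. In particular it reproves Mathieu's
theorem on the Virasoro algebra. Its only prerequisites are the
Poincar\'e--Birkhoff--Witt theorem, Burnside's theorem and Lie's theorem.
\end{abstract}

\section{Introduction}

The Virasoro algebra $\Vir$ is the universal central extension of the Lie algebra
of polynomial vector fields on the circle. Patera and Zassenhaus [PZ] allowed the
indices of its standard basis to run through an additive subgroup $G$ of $\C$,
and so obtained the {\bf generalized Virasoro algebras} $\Vir[G]$
(Definition 2.1).

The irreducible Harish-Chandra modules over these algebras were determined in
stages. Mathieu [Ma] settled the case $G=\Z$ by reduction to positive
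characteristic. Martin and Piard [MP1] treated the uniformly bounded
$\Vir$-modules by another method. Mazorchuk [M] dealt with the noncyclic
subgroups of $\Q$, and Su and Zhao [SZ] with modules whose weight spaces are
$1$-dimensional. For $G\cong\Z^n$ with $n>1$, the uniformly bounded modules were
classified by Su [S1, S2]. Lu and Zhao [LZ] identified the remaining ones with
the modules of Billig and Zhao [BZ], by a study of weight sets in rank two and an
induction on the rank. Guo, Lu and Zhao [GLZ] then deduced the general case from
these results and a decomposition theorem of Martin and Piard [MP2]. Later,
Billig and Futorny [BF1, BF2] replaced Su's computations by a conceptual
argument, which still starts from Mathieu's theorem. The simplest complete proof
that we know of in the literature is this chain of papers, with [BF2] for the
uniformly bounded modules of higher rank.

We prove the full theorem of [GLZ] (Theorem 3.7 below) without using any of these
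results. There are two main arguments.

For a uniformly bounded module $V$ we study the formal sum $D=\sum_{x\in G}d_x$.
The annihilator of $V$ is nonzero, and commuting $D$ with a suitable element of
least order in it shows that $\ker D\ne0$. If $V$ is irreducible and $G$ is
finitely generated, $\ker D$ must then have finite codimension. Lie's theorem,
applied to $V/\ker D$, embeds $V$ in a module of intermediate series.

For the other modules we use one estimate: a nontrivial irreducible highest
weight $\Vir$-module has dimension at least $n/2-5$ at level $n$. The directions
in which the weights of $V$ terminate define a total order on a quotient $G/G_0$.
Since the estimate does not depend on the highest weight, it forces
$G/G_0\cong\Z$. The rank of $G$ plays no role in this argument.

Several ingredients come from earlier work. The space $V/\ker D$ is essentially a
weight space of the $A$-cover of Billig and Futorny, who also conclude with Lie's
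theorem [BF2]. The difference is that we prove its finite dimensionality without
knowing the answer for $\Z$. The iterated commutators in Step 2 of Lemma 3.1 are
those of Iyudu and Sierra [IS]. The vanishing of the central charge in that lemma
is known [MP1], and it also follows from our Step 1 and the recent simplicity
theorem of Pham and Tan [PT]. The compactness argument in Lemma 3.2 is modelled
on Bieri and Strebel [BS]. The passage to finitely generated subgroups and the
subgroup $G_0$ of bounded directions appear in [GLZ]. The existence of highest
weight vectors in Lemma 2.2 (cf.\ [Ma, Lemma 1.6]), the dimension count that
opens Lemma 3.5, and the last step of Theorem 3.7 (cf.\ [LZ, Lemma 3.3]) are
standard in the subject.

Section 2 contains the definitions and the growth estimate. In Section 3 we treat
first the uniformly bounded modules and then the others. Throughout, $G$ is a
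nonzero additive subgroup of $\C$, and ``$k\gg0$'' means ``for all sufficiently
large integers $k$''.

\section{Weight modules over generalized Virasoro algebras}

\begin{definition}
The Lie algebra $\Vir[G]$ has a basis consisting of a central element $C$ and
elements $d_x$, $x\in G$, which satisfy
\[
[d_x,d_y]=(y-x)d_{x+y}+\delta_{x,-y}\frac{x^3-x}{12}\,C .
\]
\end{definition}

We put $\Vir=\Vir[\Z]$ and $\Vir[0]=\C d_0\oplus\C C$. For $a\ne0$ there is an
isomorphism
\begin{equation}\label{scale}
\Vir[G]\to\Vir[aG],\qquad
d_x\mapsto a^{-1}d_{ax}+\delta_{x,0}\frac{a^{-1}-a}{24}\,C,\qquad C\mapsto aC .
\end{equation}
We write $U(G)$ for the enveloping algebra of $\Vir[G]$ and $U(G)_0$ for the
centralizer of $d_0$ in it.

All our $\Vir[G]$-modules are {\bf weight modules}: $V$ is the direct sum of the
eigenspaces $V_\mu$ of $d_0$, and $C$ acts as a scalar $c$. The set of weights is
$\supp V=\{\mu\mid V_\mu\ne0\}$, and $V_S=\bigoplus_{\mu\in S}V_\mu$ for
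$S\subset\C$. We call $V$ a {\bf Harish-Chandra module} if all $\dim V_\mu$ are
finite, {\bf uniformly bounded} if they have a common finite bound, and
{\bf trivial} if $\Vir[G]V=0$. A nontrivial module has a nonzero weight, because
the $d_x$ generate $\Vir[G]$.

We use two standard facts. First, each weight $\mu$ of a module is a weight of an
irreducible sub-quotient: take $0\ne v\in V_\mu$ and divide $U(G)v$ by a maximal
submodule. Second, if $V$ is irreducible and $\lambda\in\supp V$, then
$\supp V\subset\lambda+G$ and $V_\lambda$ is an irreducible $U(G)_0$-module. This
$U(G)_0$-module determines $V$, since $V$ is the unique irreducible quotient of
$U(G)\otimes_{U(G)_0}V_\lambda$.

\medskip
For $\alpha,\beta\in\C$, let $V(\alpha,\beta,G)$ be the module with basis
$\{v_y\mid y\in G\}$ and action
\[
Cv_y=0,\qquad d_xv_y=(\alpha+y+\beta x)v_{x+y}.
\]
If $\mu,\nu\in\alpha+G$ are nonzero, then $d_{\nu-\rho}d_{\rho-\mu}$ maps the
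basis vector of weight $\mu$ to
$((1-\beta)\mu+\beta\rho)((1-\beta)\rho+\beta\nu)$ times that of weight $\nu$.
This factor vanishes for at most two $\rho\in\alpha+G$. Hence $V(\alpha,\beta,G)$
has exactly one nontrivial irreducible sub-quotient $V'(\alpha,\beta,G)$, and
every nonzero element of $\alpha+G$ is a weight of multiplicity one in it. The
$V'(\alpha,\beta,G)$ are the irreducible {\bf modules of intermediate series}.

\medskip
Suppose that $G=G_0\oplus\Z b$ with $b\ne0$, and let $T$ be an irreducible
$\Vir[G_0]$-module. Let the $d_{x+kb}$ with $x\in G_0$ and $k>0$ act on $T$ as
zero, and induce to $\Vir[G]$. A proper submodule of the induced module has no
weight in common with $T$, so there is a unique irreducible quotient $L(T)$. It
is trivial if $T$ is trivial. When $G_0=0$ it is a {\bf highest} or
{\bf lowest weight module}, according as $b$ is the positive or the negative
generator of $G\cong\Z$. When $G_0\ne0$ we put
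\[
V(\alpha,\beta,G_0,b)=L\bigl(V'(\alpha,\beta,G_0)\bigr).
\]
These are Harish-Chandra modules by [BZ, Theorem 3.1], but we shall not need this
fact.

\medskip
Let $0\ne g\in G$. A vector $v$ is {\bf $g$-smooth} if $d_{kg}v=0$ for $k\gg0$.
The $g$-smooth vectors of a module form a $\Vir[\Z g]$-submodule.

\begin{lemma}\label{growth}
If a Harish-Chandra module $M$ contains a nonzero $g$-smooth vector of weight
$\mu\ne0$, then $\dim M_{\mu-ng}\ge n/2-5$ for all integers $n\ge0$.
\end{lemma}

\begin{proof}
Pass to the $\Vir[\Z g]$-module of $g$-smooth vectors, then to an irreducible
sub-quotient with weight $\mu$, and rescale by \eqref{scale}. We may thus assume
that $M$ is a nontrivial irreducible $\Vir$-module, that $g=1$, that all vectors
are $1$-smooth, and that $\mu\in\supp M$. (The rescaled $\mu$ may be zero.)

We first show that $M$ has a highest weight. For $v\ne0$ of nonzero weight, let
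$k(v)\ge0$ be the largest $k$ with $d_kv\ne0$. The identity
\[
d_{j+1}d_{-1}v=d_{-1}d_{j+1}v-(j+2)d_jv\qquad(j\ge0)
\]
shows by induction on $n$ that the largest $k$ with $d_kd_{-1}^{\,n}v\ne0$ is
$k(v)+n$. But $d_kM_\mu=0$ for $k\gg0$, since $\dim M_\mu<\infty$. Hence
$M_{\mu+n}=0$ for $n\gg0$.

Let $v$ be a highest weight vector, of weight $\lambda$. As $\lambda-\mu$ is a
nonnegative integer, it suffices to prove $\dim M_{\lambda-n}\ge n/2-5$. For
$j>0$ we have $d_jd_{-j}v=p(j)v$, where $p(j)=-2j\lambda+c(j^3-j)/12$. Since $M$
is nontrivial, $(\lambda,c)\ne(0,0)$, so $p$ has at most one positive root.
Define $a_{ij}\in\C$ by
\[
(d_jd_{n-j})(d_{i-n}d_{-i})v=a_{ij}v,\qquad 1\le i,j<n/2 .
\]
The matrix $(a_{ij})$ has size at least $n/2-1$ and rank at most
$\dim M_{\lambda-n}$. Since $d_{n-j}d_{-i}v=0$, we have
$a_{ij}v=d_j[d_{n-j},d_{i-n}]d_{-i}v$, which gives
\[
a_{ij}=(i+j-2n)(j-2i)\,p(j)+\delta_{ij}\,p(j)p(n-j)\qquad\text{for } i\ge j .
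\]
The first summand, taken for all $i,j$, is quadratic in $i$ and so defines a
matrix of rank at most $3$. Subtracting it from $(a_{ij})$ leaves a triangular
matrix with at most one zero on the diagonal. Hence $(a_{ij})$ has rank at least
$(n/2-1)-1-3$.
\end{proof}

\section{Classification of irreducible Harish-Chandra modules}

Let $A$ be the algebra spanned by the functions $e^{xz}$, $x\in G$, of a variable
$z$. For $f=\sum a_xe^{xz}\in A$ put $d(f)=\sum a_xd_x$. Then
\[
[d(f),d(h)]\equiv d(fh'-f'h)\pmod{\C C},\qquad [d_0,d(f)]=d(f').
\]
For a module $V$, the product $\overline V=\prod_\mu V_\mu$ carries an action of
$\Vir[G]$ with the same annihilator as $V$. Consider the linear maps
\[
D=\sum_{y\in G}d_y,\qquad D'=\sum_{y\in G}y\,d_y
\]
from $V$ to $\overline V$. Summing the defining relations over $y$ gives
$[d_x,D]=D'-2xD+c(x^3-x)/12$. Therefore
\begin{equation}\label{comm}
[d(f),D]=f(0)D'-2f'(0)D+\frac{c}{12}\bigl(f'''(0)-f'(0)\bigr).
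\end{equation}

\begin{lemma}\label{kernel}
Let $1\in G$, and let $V\ne0$ be a uniformly bounded $\Vir[G]$-module. Then $c=0$
and $\ker D\ne0$.
\end{lemma}

\begin{proof}
Let $R=U(\Z)/(C-c)$, and let $I\subset R$ be the annihilator of $V$. An element
of $R$ has {\it order} at most $j$ if it is a linear combination of products of
at most $j$ of the $d_a$. By the PBW theorem, the associated graded algebra is
the polynomial ring in the symbols $\xi_a$ of the $d_a$, $a\in\Z$.

For $k\ge1$, let $\fm_k\subset\Vir$ be spanned by $C$ and the $d(f)$ such that
$f\in\C[e^{\pm z}]$ vanishes to order at least $k$ at $z=0$. This is a Lie
subalgebra of codimension $k$. Let $R_k$ be the unital subalgebra of $R$ that it
generates.

\medskip
{\bf Step 1:} {\it $I\ne0$.}

Choose $n$ with $n>(\dim V_\mu)^2$ for all $\mu$. The polynomial
$s_n=\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)X_{\sigma(1)}\cdots
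X_{\sigma(n)}$ is multilinear and alternating, so it vanishes on every
$\End V_\mu$. Thus its values on $U(\Z)_0$ annihilate $V$. By Lemma \ref{growth},
the irreducible $\Vir$-module of highest weight $1$ and central charge $c$ has a
weight space of dimension greater than $n$. By Burnside's theorem, $U(\Z)_0$
induces all endomorphisms of this space. For matrix units we have
$s_n(E_{12},E_{23},\dots,E_{n,n+1})=E_{1,n+1}$. So some value of $s_n$ on
$U(\Z)_0$ is nonzero in $R$.

\medskip
Let $r\ge1$ be the least order of a nonzero element of $I$. Let $J$ be the space
of elements of $I$ of order at most $r$. It is stable under $\ad\Vir$.

\medskip
{\bf Step 2:} {\it $J\cap R_k\ne0$ for every $k\ge1$.}

Take $0\ne u\in J$, with symbol $F$ of degree $r$. Choose an integer $\ell$ such
that $u$ is a combination of products of at most $r$ elements $d_a$ with
$|a|<\ell$. For $m_1<\dots<m_r$ in $\{2\ell,4\ell,\dots,2n\ell\}$ put
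\[
u_m=(\ad d_{m_1})\cdots(\ad d_{m_r})\,u\in J .
\]
Compute the degree $r$ symbol of $u_m$ by the Leibniz rule, and set $\xi_a=0$ for
$|a|<\ell$. A term survives only if each of its $r$ factors is hit by one of the
$r$ derivations. The result is therefore
\[
\sum_{|a_1|,\dots,|a_r|<\ell}\;
\frac{\partial^rF}{\partial\xi_{a_1}\cdots\partial\xi_{a_r}}\;
\prod_{i=1}^r(a_i-m_i)\,\xi_{a_i+m_i}.
\]
Here $a_i\ne m_i$, and the monomial $\prod\xi_{a_i+m_i}$ determines all $m_i$ and
$a_i$, because $m_i$ is the multiple of $2\ell$ nearest to $a_i+m_i$. Hence the
$\binom nr$ elements $u_m$ are linearly independent.

They lie in the span $E$ of the products of at most $r$ elements of
$Y=\Span\{d_a\mid |a|\le(2rn+1)\ell\}$. As $n\to\infty$ we have $\dim Y=O(n)$,
while $Y\cap\fm_k$ has codimension at most $k$ in $Y$. So
$(Y\cap\fm_k)^{\otimes j}$ has codimension $O(n^{j-1})$ in $Y^{\otimes j}$, and
$E\cap R_k$ has codimension $O(n^{r-1})$ in $E$. For large $n$ this is less than
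$\binom nr$, so a nonzero combination of the $u_m$ lies in $R_k$.

\medskip
{\bf Step 3:} {\it $J\cap R_k\not\subset R_{k+1}$ for every $k\ge1$.}

Otherwise $J\cap R_k$ is stable under $\ad d_0$, because
$[d_0,R_{k+1}]\subset R_k$. By Step 2 it then contains an eigenvector of
$\ad d_0$. The symbol $F$ of this element has degree $r\ge1$, and is homogeneous
when $\xi_a$ is given weight $a$. Since $R_k\subset R_1$, the PBW theorem shows
that $F$ is a polynomial in the differences $\xi_a-\xi_0$. Thus
$\sum_a\partial F/\partial\xi_a=0$. The summands have distinct weights, so they
all vanish. Then $F$ is constant, a contradiction.

\medskip
{\bf Step 4:} {\it $c=0$ and $\ker D\ne0$.}

Take $u\in J\cap R_k$ outside $R_{k+1}$, and put $t=d((e^z-1)^k)$. Then
$\fm_k=\C t\oplus\fm_{k+1}$. By the PBW theorem there is a unique expression
\[
u=\sum_{j=0}^st^ju_j,\qquad u_j\in R_{k+1},\quad u_s\ne0,
\]
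in which $s\ge1$ and $u_j$ has order at most $r-j$. If $q_j$ are polynomials of
degree exactly $j-1$, then $\sum_{j\ge1}q_j(t)u_j$ is nonzero and has order less
than $r$. By the choice of $r$, such an element does not annihilate $V$. On the
other hand $uD=Du=0$.

Take $k=3$. By \eqref{comm}, $D$ commutes with $R_4$ and $[t,D]=c/2$. Hence
\[
0=[u,D]=\frac c2\sum_{j\ge1}j\,t^{j-1}u_j\quad\text{on }V,
\]
and so $c=0$. Now take $k=1$. By \eqref{comm}, $D$ commutes with $R_2$ and
$tD=D(t-2)$. Hence
\[
0=[u,D]=Dw,\qquad\text{where } w=\sum_{j\ge1}\bigl((t-2)^j-t^j\bigr)u_j .
\]
Thus $0\ne wV\subset\ker D$.
\end{proof}

Let $\fa=\{f\in A\mid f(0)=0\}$. This is an ideal of $A$, and a Lie algebra under
$[f,h]=fh'-f'h$. When $c=0$ it acts on $V$ by $f\mapsto d(f)$, and \eqref{comm}
shows that $\ker D$ is an $\fa$-submodule. In other words, $\ker D$ is stable
under all differences $d_x-d_y$.

\begin{lemma}\label{finite}
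Let $G$ be finitely generated with $1\in G$, and let $V$ be an irreducible
uniformly bounded $\Vir[G]$-module. Then $K=\ker D$ has finite codimension in
$V$.
\end{lemma}

\begin{proof}
Fix a weight $\lambda$ and write $V^x=V_{\lambda+x}$ for $x\in G$. We claim that
\begin{equation}\label{two}
V^x=d_xV^0+d_{x-1}V^1\qquad\text{for } x\notin\{0,\tfrac12,1,-\lambda\}.
\end{equation}
If not, the dual module $\bigoplus_\mu V_\mu^*$ has a nonzero vector of weight
$-\lambda-x\ne0$ killed by $d_x$ and $d_{x-1}$. Put $g=2x-1$. The vector is also
killed by $[d_{x-1},d_x]=d_g$ and by $[d_{x-1},[d_x,d_g]]=2x(x-1)d_{2g}$, hence
by all $d_{kg}$ with $k\ge1$. As the dual module is uniformly bounded, this
contradicts Lemma \ref{growth}.

Identify $G$ with a lattice $\Z^p\subset\R^p$, with the standard inner product
and norm. Call $x\in G$ {\it essential} if
$V^x\not\subset K+\sum_{\|y\|<\|x\|}V^y$. By induction on $\|x\|^2$, the $V^x$
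with $x$ essential span $V$ modulo $K$. So it suffices to show that there are
only finitely many essential elements. Suppose not. Then there are essential
$x_i$ such that $\|x_i\|\to\infty$ and $x_i/\|x_i\|$ tends to a unit vector
$\theta$. Put $G^-=\{s\in G\mid\langle\theta,s\rangle<0\}$ and fix $h\in G^-$.

For $\tau\in\R$ let
\[
V(\tau)=\bigoplus_{\langle\theta,x\rangle=\tau}V^x,\qquad
N(\tau)=V(\tau)\cap\Bigl(K+\sum_{\tau'<\tau}V(\tau')\Bigr).
\]
Thus $N(\tau)$ consists of leading terms of elements of $K$. Applying
$d_y-d_{y+h}$, which preserves $K$, we see that
$d_yN(\tau)\subset N(\tau+\langle\theta,y\rangle)$. So $\bigoplus_\tau N(\tau)$
is a submodule. It is nonzero by Lemma \ref{kernel}, and hence equals $V$.

Since $V^0$ and $V^1$ are finite dimensional, there is consequently a finite set
$S_0\subset G^-$ with $V^j\subset K+\sum_{s\in S_0}V^{j+s}$ for $j=0,1$. Apply
$d_{x-j}-d_{x-j+h}$ to this inclusion and use \eqref{two}. For all but finitely
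many $x$ we obtain
\[
V^x\subset K+\sum_{s\in S}V^{x+s},\qquad
\text{where } S=S_0\cup(S_0+h)\cup\{h\}\subset G^- .
\]
For each $s\in S$ we have
$\|x_i+s\|^2-\|x_i\|^2=2\langle x_i,s\rangle+\|s\|^2\to-\infty$. So $x_i$ is not
essential for large $i$, a contradiction.
\end{proof}

\begin{lemma}\label{lie}
Let $M\ne0$ be a finite dimensional module over the Lie algebra $\fa$. Then there
are $0\ne\varepsilon\in M^*$ and $\beta\in\C$ such that
$\varepsilon((e^{xz}-1)\cdot v)=\beta x\,\varepsilon(v)$ for all $x\in G$ and
$v\in M$.
\end{lemma}

\begin{proof}
Let $\fn$ be the kernel of the representation. We show that $\fa/\fn$ is
solvable. Write $\fa^j$ for the powers of $\fa$ in the commutative algebra $A$,
and consider the ideal
\[
B=\{q\in A\mid q\fa^j\subset\fn\text{ for some }j\ge1\}
\]
of $A$. Fix $h=e^{xz}$ with $x\ne0$. Since $\fn$ has finite codimension in the
infinite dimensional space $\fa$, there is $f\ne0$ with $f,hf\in\fn$. For
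$p\in\fa$ we have $2h'fp=[f,hp]-[hf,p]\in\fn$, so $B\ne0$. If
$q\fa^j\subset\fn$, $p\in\fa$ and $a\in\fa^j$, then
\[
q'pa=[p,qa]-q(pa'-p'a)\in\fn,
\]
because $pa'-p'a\in\fa^j$. So $B$ is stable under differentiation. It therefore
contains some $e^{yz}$, which is a unit. Thus $\fa^j\subset\fn$ for some $j$.

Every $f\in[\fa,\fa]$ satisfies $f,f'\in\fa$, so the second derived algebra of
$\fa$ lies in $\fa^2$. Also $[\fa^i,\fa^i]\subset\fa^{2i-1}$. Hence $\fa/\fn$ is
solvable.

By Lie's theorem there are $0\ne\varepsilon\in M^*$ and $\chi:G\to\C$ with
$\varepsilon((e^{xz}-1)\cdot v)=\chi(x)\varepsilon(v)$. A character vanishes on
brackets, so
\[
(y-x)\chi(x+y)=y\chi(y)-x\chi(x).
\]
Taking $y=-x$ shows that $\chi$ is odd. Replacing $(x,y)$ by $(-x,x+y)$ then
gives $(2x+y)\chi(y)=(x+y)\chi(x+y)-x\chi(x)$. Eliminating $\chi(x+y)$ from the
two equations, we find $x^2\chi(y)=xy\chi(x)$. So $\chi(y)=\beta y$ for a
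constant $\beta$.
\end{proof}

\begin{theorem}\label{bounded}
Let $V$ be a uniformly bounded $\Vir[G]$-module.

{\rm(a)} If $V$ is irreducible and nontrivial, then it is of intermediate series.

{\rm(b)} If $\mu,\nu\ne0$ and $\mu-\nu\in G$, then $\dim V_\mu=\dim V_\nu$.
\end{theorem}

\begin{proof}
(a) The isomorphisms \eqref{scale} preserve the intermediate series, so we may
assume $1\in G$. Then $c=0$ by Lemma \ref{kernel}. Fix a weight $\lambda\ne0$.

Suppose first that $G$ is finitely generated. The $\fa$-module $V/\ker D$ is
finite dimensional by Lemma \ref{finite}, and nonzero because
$d_0V_\lambda\ne0$. Lemma \ref{lie} gives $\beta\in\C$ and a nonzero linear form
$\varepsilon$ on $V$ with
\[
\varepsilon(d_xv)=(\lambda+y+\beta x)\,\varepsilon(v)\qquad
(x,y\in G,\ v\in V_{\lambda+y}).
\]
So the map sending $v\in V_{\lambda+y}$ to $\varepsilon(v)v_y$ is a nonzero
homomorphism $V\to V(\lambda,\beta,G)$. Hence $V\cong V'(\lambda,\beta,G)$.

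Now let $G$ be arbitrary. The algebra $U(G)_0$ is the directed union of the
$U(H)_0$, where $H$ runs through the finitely generated subgroups containing $1$.
As $\End V_\lambda$ is finite dimensional, $V_\lambda$ is irreducible over
$U(H)_0$ for all sufficiently large $H$. For such $H$, apply the previous case to
an irreducible $\Vir[H]$-sub-quotient of $V$ with weight $\lambda$. It shows that
the set
\[
B_H=\{\beta\in\C\mid V_\lambda\cong V(\lambda,\beta,G)_\lambda
\text{ as $U(H)_0$-modules}\}
\]
is nonempty. It has at most two elements, because $d_{-1}d_1$ acts on
$V(\lambda,\beta,G)_\lambda$ as $(\lambda+\beta)(\lambda+1-\beta)$. The sets
$B_H$ decrease as $H$ grows, so some $\beta$ lies in all of them. Then
$V_\lambda\cong V'(\lambda,\beta,G)_\lambda$ over $U(G)_0$, and
$V\cong V'(\lambda,\beta,G)$.

(b) Use induction on $\dim V_\mu+\dim V_\nu$. If the sum is positive, some
irreducible sub-quotient $X/Y$ has $\mu$ or $\nu$ as a weight. By (a), both have
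multiplicity one in $X/Y$. Now apply the induction hypothesis to $Y$ and $V/X$.
\end{proof}

We turn to the modules that are not uniformly bounded.

\begin{lemma}\label{smooth}
Let $V$ be an irreducible Harish-Chandra $\Vir[G]$-module and $0\ne g\in G$.
Suppose that for some $\mu$ the numbers $\dim V_{\mu-ng}$, $n\ge1$, are
unbounded. Then every vector of $V$ is $g$-smooth.
\end{lemma}

\begin{proof}
For $x\in G$ consider the $\Vir[\Z g]$-submodule
\[
X(x)=\{v\in V_{\mu+\Z g}\mid d_{kg}v=d_{x+kg}v=0\text{ for }k\gg0\},
\]
which lies in $X(0)$. For $n\ge1$, the Lie algebra generated by $d_{ng}$ and
$d_{(n+1)g}$ contains $d_{(in+j(n+1))g}$ for all $i,j\ge1$, hence $d_{kg}$ for
$k\gg0$. Bracketing these with $d_{x+ng}$ gives $d_{x+kg}$ for $k\gg0$. Therefore
$X(x)$ contains the kernel of
\[
(d_{ng},\,d_{(n+1)g},\,d_{x+ng}):\ V_{\mu-ng}\longrightarrow
V_\mu\oplus V_{\mu+g}\oplus V_{\mu+x}.
\]
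So the codimension of $X(x)_{\mu-ng}$ in $V_{\mu-ng}$ is bounded independently of
$n$.

This has two consequences. First, $X(0)$ contains a vector $v\ne0$ of nonzero
weight. Second, by Lemma \ref{growth}, the $\Vir[\Z g]$-module $X(0)/X(x)$ has no
nonzero weight. Hence $v\in X(x)$ for every $x\in G$. Thus
\[
\{w\in V\mid\text{for each $x\in G$ we have $d_{x+kg}w=0$ for $k\gg0$}\}
\]
is nonzero. The defining relations show that it is a $\Vir[G]$-submodule, so it
equals $V$.
\end{proof}

\begin{lemma}\label{order}
Let $V$ be an irreducible Harish-Chandra $\Vir[G]$-module that is not uniformly
bounded, and let $\lambda\ne0$ be a weight. Then $G=G_0\oplus\Z b$ for some
$b\ne0$ and some subgroup $G_0$, possibly zero, such that $V_{\lambda+kb+G_0}$ is
uniformly bounded for each $k\in\Z$ and is zero for $k\gg0$.
\end{lemma}

\begin{proof}
Let $P$ be the set of nonzero $g\in G$ for which all vectors of $V$ are
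$g$-smooth. Put $Q=G\setminus P$ and $\Sigma=\supp V\setminus\{0\}$. We have the
following facts.
\begin{itemize}
\item[(i)] If $g\in P$ and $\mu\in\Sigma$, then $\dim V_{\mu-ng}\ge n/2-5$ for
$n\ge0$.
\item[(ii)] If $g\in P$, then $\lambda+ng\notin\Sigma$ for $n\gg0$.
\item[(iii)] If $g,-g\in Q$, then $\dim V_\mu$ is constant on the nonzero
elements $\mu$ of each coset of $\Z g$.
\item[(iv)] If $q\in Q$, $\mu\in\Sigma$ and $n\ge11$, then
$\mu+nq\in\Sigma\cup\{0\}$.
\end{itemize}
Indeed, (i) is Lemma \ref{growth}, and (ii) follows from (i) since
$\dim V_\lambda<\infty$. In (iii) we may assume $g\ne0$. Then each
$V_{\mu+\Z g}$ is uniformly bounded by Lemma \ref{smooth}, and Theorem
\ref{bounded}(b) applies to it. Finally, (iv) follows from (i) if $-q\in P$, and
from (iii) otherwise.

\medskip
{\bf Step 1:} {\it $P$ defines a total order on a nonzero quotient of $G$.}

Let $q,q'\in Q$. For $n\gg0$ both $\lambda+nq$ and $\lambda+nq+nq'$ are nonzero,
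so two applications of (iv) give $\lambda+n(q+q')\in\Sigma$. By (ii),
$q+q'\in Q$. By (i) and (ii), $P\cap(-P)=\emptyset$, that is, $Q\cup(-Q)=G$.
Hence $G_0=Q\cap(-Q)$ is a subgroup, and the rule
\[
x\preceq y\iff x-y\in Q
\]
makes $G/G_0$ a totally ordered group. Its positive elements are the classes of
the elements of $P$. By (iii), $\dim V_\mu$ is constant on the nonzero elements
of each coset of $G_0$. In particular each $V_{\mu+G_0}$ is uniformly bounded,
and so $G_0\ne G$.

\medskip
{\bf Step 2:} {\it $G/G_0\cong\Z$.}

Let $a,g\in P$ and $n\ge1$ satisfy $ng\preceq a$. For at least one
$j\in\{11,12\}$, the number $\lambda+j(ng-a)$ is nonzero, and it then lies in
$\Sigma$ by (iv). By (i), $\dim V_{\lambda-ja}\ge jn/2-5$. So $n$ is bounded by a
constant that depends on $a$ but not on $g$.

If $G/G_0$ had no least positive element, every positive $g$ would be a sum of
two positive elements. The smaller of them, $g'$, would satisfy $2g'\preceq g$.
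Iterating from $g=a$ would violate the bound just found. So some $b\in P$
represents the least positive element. For any $a\in P$ there is a largest $n$
with $nb\preceq a$. Then $0\preceq a-nb\prec b$, so $a-nb\in G_0$. Thus
$G=G_0\oplus\Z b$.

\medskip
For $k\gg0$ the coset $\lambda+kb+G_0$ does not contain $0$, and
$V_{\lambda+kb}=0$ by (ii). By the constancy noted in Step 1,
$V_{\lambda+kb+G_0}=0$.
\end{proof}

We can now prove the classification theorem, which is Theorem 3.8 in the arXiv
version of [GLZ].

\begin{theorem}\label{main}
Let $G$ be a nonzero additive subgroup of $\C$, and let $V$ be a nontrivial
irreducible Harish-Chandra module over $\Vir[G]$.

{\rm(a)} If $\rank G=1$ and $G\not\cong\Z$, then $V$ is of intermediate series.

{\rm(b)} If $G\cong\Z$, then $V$ is of intermediate series, or is a highest or a
lowest weight module.

{\rm(c)} If $\rank G>1$, then $V$ is of intermediate series, or
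$V\cong V(\alpha,\beta,G_0,b)$ for some $\alpha,\beta\in\C$ and some
decomposition $G=G_0\oplus\Z b$ with $b\ne0$.
\end{theorem}

\begin{proof}
By Theorem \ref{bounded}(a) we may assume that $V$ is not uniformly bounded. Take
$\lambda$, $G_0$ and $b$ as in Lemma \ref{order}, and let $k$ be the largest
integer for which $T=V_{\lambda+kb+G_0}$ is nonzero. Then $d_{x+jb}T=0$ for
$x\in G_0$ and $j>0$. If $T'$ is a nonzero $\Vir[G_0]$-submodule of $T$, the PBW
theorem gives
\[
V=U(G)T'\subset T'\oplus\bigoplus_{j<k}V_{\lambda+jb+G_0},
\]
so $T'=T$. Thus $T$ is irreducible and $V\cong L(T)$. Since $V$ is nontrivial, so
is $T$.

If $\rank G=1$, then $G_0=0$. So $G=\Z b$, and $V$ is a highest or a lowest
weight module. This proves (a) and (b). If $\rank G>1$, then $G_0\ne0$. As $T$ is
uniformly bounded, Theorem \ref{bounded}(a) gives $T\cong V'(\alpha,\beta,G_0)$
for some $\alpha,\beta\in\C$. This proves (c).
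\end{proof}

\begin{thebibliography}{MMM}

\bibitem[BF1]{BF1} Y. Billig and V. Futorny, Classification of irreducible
representations of Lie algebra of vector fields on a torus, {\it J. Reine Angew.
Math.} 720 (2016), 199--216; arXiv:1304.5458.

\bibitem[BF2]{BF2} Y. Billig and V. Futorny, Classification of simple cuspidal
modules for solenoidal Lie algebras, {\it Israel J. Math.} 222 (2017), 109--123;
arXiv:1306.5478.

\bibitem[BS]{BS} R. Bieri and R. Strebel, Valuations and finitely presented
metabelian groups, {\it Proc. London Math. Soc.} (3) 41 (1980), 439--464.

\bibitem[BZ]{BZ} Y. Billig and K. Zhao, Weight modules over exp-polynomial Lie
algebras, {\it J. Pure Appl. Algebra} 191 (2004), 23--42.

\bibitem[GLZ]{GLZ} X. Guo, R. Lu and K. Zhao, Classification of irreducible
Harish-Chandra modules over generalized Virasoro algebras, arXiv:math/0607614
(2006).

\bibitem[IS]{IS} N. K. Iyudu and S. J. Sierra, Enveloping algebras with just
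infinite Gelfand--Kirillov dimension, arXiv:1905.07507 (2019).

\bibitem[LZ]{LZ} R. Lu and K. Zhao, Classification of irreducible weight modules
over higher rank Virasoro algebras, {\it Adv. Math.} 206 (2006), 630--656;
arXiv:math/0308133.

\bibitem[M]{M} V. Mazorchuk, Classification of simple Harish-Chandra modules over
$\Q$-Virasoro algebra, {\it Math. Nachr.} 209 (2000), 171--177.

\bibitem[Ma]{Ma} O. Mathieu, Classification of Harish-Chandra modules over the
Virasoro Lie algebra, {\it Invent. Math.} 107 (1992), 225--234.

\bibitem[MP1]{MP1} C. Martin and A. Piard, Indecomposable modules over the
Virasoro Lie algebra and a conjecture of V. Kac, {\it Comm. Math. Phys.} 137
(1991), 109--132.

\bibitem[MP2]{MP2} C. Martin and A. Piard, Nonbounded indecomposable admissible
modules over the Virasoro algebra, {\it Lett. Math. Phys.} 23 (1991), 319--324.

\bibitem[PT]{PT} T. A. Pham and H. Tan, Nonzero central quotients of the Virasoro
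enveloping algebra are simple, arXiv:2611.33310 (2026).

\bibitem[PZ]{PZ} J. Patera and H. Zassenhaus, The higher rank Virasoro algebras,
{\it Comm. Math. Phys.} 136 (1991), 1--14.

\bibitem[S1]{S1} Y. Su, Simple modules over the high rank Virasoro algebras,
{\it Comm. Algebra} 29 (2001), 2067--2080.

\bibitem[S2]{S2} Y. Su, Classification of Harish-Chandra modules over the higher
rank Virasoro algebras, {\it Comm. Math. Phys.} 240 (2003), 539--551.

\bibitem[SZ]{SZ} Y. Su and K. Zhao, Generalized Virasoro and super-Virasoro
algebras and modules of the intermediate series, {\it J. Algebra} 252 (2002),
1--19.

\end{thebibliography}

\end{document}
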